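\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\homega}{\widehat{\omega}}
\newcommand{\tE}{\tilde{E}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tinfty}{\tilde{\infty}}
\newcommand{\Xaf}{X^{\rm aff}}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}

\title{A Short Proof of the Algebraic Expressions\\ of Sigma Functions for $(n,s)$ Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nakayashiki's two formulas for the sigma function of an $(n,s)$-curve, and his
theorem on its series expansion, are derived from Riemann's vanishing theorem.
The prime function is read off from the quotient of the theta function by a
determinant. This removes the prime form, flat line bundles, the Legendre
relation and tau functions from the proof. The second formula is obtained as a
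special case of the first, and a sign in its constant is corrected.
\end{abstract}

\section{Introduction}
Weierstrass' sigma function is a theta function times an exponential factor, and
yet its Taylor coefficients are polynomials in the coefficients of the curve.
Klein \cite{K} accounted for this, for all hyperelliptic curves, by a formula
which contains only algebraic functions and their integrals. For the
$(n,s)$-curves of Buchstaber, Enolski and Leykin \cite{BEL} such formulas were
found by Nakayashiki \cite[Theorems 1, 2]{N1}. The first one is
\[
\sigma\Big(\sum_{i=1}^N\int_\infty^{p_i}du\Big)=
\frac{\prod_{i}\tE(\infty,p_i)^N}{\prod_{i<j}\tE(p_i,p_j)}\,
\det\big(f_i(p_j)\big)_{1\le i,j\le N},
\]
where the $f_i$ are monomials in $x,y$ and the prime function $\tE$ is given by
algebraic integrals. The second one expresses
$\sigma(\sum\int_{q_i}^{p_i}du)$ in the same terms. He deduced that the expansion
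of $\sigma$ starts with a Schur function and has polynomial coefficients
\cite[Theorem 3]{N1}.

The proof in \cite{N1} constructs $\tE$ first and then verifies that it
transforms like $\sigma$. The construction needs the prime form, hence a
non-singular odd characteristic. The verification needs flat line bundles for the
signs and the generalized Legendre relation for the exponents. The second formula
has a proof of its own, by a study of the zeros and poles of a determinant of
size $nN$ and an iterated limit. A later proof of the series expansion \cite{N2}
uses Sato's Grassmannian and the theta function solutions of the KP-hierarchy,
and it takes the transformation rule of $\tE$ from \cite{N1}. The recent
extension \cite{H} takes both that rule and the first formula as input.

Our aim is to prove all three theorems without these tools, by arguing in the
opposite direction. The idea can be seen in genus one. If we put
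\[
\Phi_1(v)=\sigma(v),\qquad
\Phi_2(v_1,v_2)=\frac{\sigma(v_1+v_2)}{\wp(v_2)-\wp(v_1)},
\]
then the prime function $\sigma(v_1-v_2)$ equals
$\Phi_1(v_1)^2\Phi_1(v_2)^2/\Phi_2(v_1,v_2)$. In any genus let $\Phi_N$ be the
theta function divided by $\det(f_i(p_j))$. Riemann's theorem gives its divisor,
and sending points to $\infty$ produces $\Phi_2$ and $\Phi_1$. We form the same
quotient as in genus one. It inherits its transformation rule, signs included,
from the theta function, so that Liouville's theorem gives the first formula. Two
differential identities show that the quotient is Klein's algebraic integral.
The second formula is the first one for a special choice of $nN$ points.

Several ingredients are known. Comparing a theta function with a determinant by
Riemann's theorem is classical \cite[Chapter II]{F}. \^Onishi \cite{O1} and
Nakayashiki and Yori \cite{NY} send points to $\infty$ one at a time in their
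study of derivatives of $\sigma$; see also \cite{GMO}. Our quotient corresponds to
the two-point addition formula of \cite{NY}, which is there a consequence of
\cite{N1,N2}. What is new here is to take it as the starting point. The use of
the fibres of $x$ and of power sums follows \cite{F,N1}.

Sections 2 and 4 list the classical facts that we use. Section 3 introduces the
curve and constructs its algebraic fundamental form. The theorems are proved in
section 5, which ends with the correction of a sign in \cite[Theorem 2]{N1}.
Section 6 contains two remarks.

\section{Preliminaries}
\subsection{Riemann's Theta Function}
Let $X$ be a compact Riemann surface of genus $g\geq1$ with a point $\infty$ such
that $(2g-2)\infty$ is a canonical divisor. Fix a canonical homology basis
$\{\alpha_i,\beta_i\}$ and a basis $du={}^t(du_1,\dots,du_g)$ of holomorphic one
forms, with period matrices $2\omega_1=(\int_{\alpha_j}du_i)$ and
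$2\omega_2=(\int_{\beta_j}du_i)$. Fix a point $\tinfty$ over $\infty$ in the
universal cover $\tX$ and put $u(p)=\int_{\tinfty}^p du$. We extend $u$ additively
to divisors, and we denote a point of $\tX$ and its image in $X$ by the same
letter.

Riemann's constant for the base point $\infty$ is a half period. Let
$\delta',\delta''\in\{0,\frac12\}^g$ be its characteristic. For a symmetric
$g\times g$ matrix $A$ and a constant $c\neq0$ put
\[
\sigma_A(u)=c\,\exp\big(\tfrac12{}^tuAu\big)\,
\theta\begin{bmatrix}\delta'\\ \delta''\end{bmatrix}
\big((2\omega_1)^{-1}u,\ \omega_1^{-1}\omega_2\big).
\]
We need two facts (\cite[Chapter I]{F}, \cite[Chapter II]{M}).

\medskip\noindent
(T1) For a period $\ell=2\omega_1m_1+2\omega_2m_2$, $m_i\in{\mathbb Z}^g$, we have
$\sigma_A(u+\ell)=J_\ell(u)\sigma_A(u)$, where
\begin{align*}
J_\ell(u)&=\chi(\ell)\exp\big({}^t\eta_A(\ell)(u+\ell/2)\big),\\
\eta_A(\ell)&=A\ell-\pi i\,{}^t\omega_1^{-1}m_2,\qquad
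\chi(\ell)=(-1)^{{}^tm_1m_2+2({}^t\delta'm_1-{}^t\delta''m_2)}.
\end{align*}
Every entire function with these multipliers is a constant multiple of
$\sigma_A$.

\medskip\noindent
(T2) (Riemann's vanishing theorem.) Let $D$ be an effective divisor of degree $g$
with $\dim L(D)=1$, and let $e\equiv u(D)$ modulo periods. Then the function
$p\mapsto\sigma_A(u(p)-e)$ is not identically zero and its divisor is $D$.

\subsection{Fundamental Form}
Write $d_1,d_2$ for the differentials in $p_1,p_2$. By a \emph{fundamental form}
we mean a symmetric meromorphic bilinear differential on $X\times X$ which is
holomorphic off the diagonal and, near the diagonal, equals
$dz_1dz_2/(z_1-z_2)^2=d_1d_2\log(z_1-z_2)$ plus a holomorphic form. This condition
does not depend on the local coordinate $z$. The difference of two fundamental
forms is holomorphic and symmetric, so it equals ${}^tdu(p_1)A\,du(p_2)$ for a
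unique symmetric matrix $A$.

\section{$(n,s)$ Curve}
\subsection{Definition}
Let $s>n\ge2$ be coprime and suppose that the affine curve $\Xaf$ given by
\[
f(x,y)=y^n-x^s-\sum_{ni+sj<ns}\lambda_{ij}x^iy^j=0
\]
is non-singular. Its completion $X=\Xaf\cup\{\infty\}$ has genus
$g=(n-1)(s-1)/2$. Let $t$ be the local parameter at $\infty$ with $x=t^{-n}$,
$y=t^{-s}(1+O(t))$. We write $x_i,y_i,t_i$ for the values at $p_i$, and
$p=p^{(0)},p^{(1)},\dots,p^{(n-1)}$ for the points with the same $x$-coordinate
as $p$.

Let $f_1,f_2,\dots$ be the monomials $x^iy^j$ $(i\geq0,\ 0\le j<n)$, arranged by
their pole orders $0=w_1^*<w_2^*<\cdots$ at $\infty$, and let $1=w_1<\dots<w_g$ be
the gaps. The form $dx/f_y=-dy/f_x$ has divisor $(2g-2)\infty$. So the
Riemann--Roch theorem gives
\begin{equation}\label{gaps}
w_i^*=2g-1-w_{g+1-i}\quad(i\le g),\qquad w_i^*=g-1+i\quad(i>g),
\end{equation}
and $f_1,\dots,f_N$ is a basis of $L((N+g-1)\infty)$ for $N\ge g$. We take
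\[
du_i=-\frac{f_{g+1-i}\,dx}{f_y}=t^{w_i-1}(1+O(t))\,dt,\qquad 1\le i\le g.
\]
Put $R={\mathbb Q}[\{\lambda_{ij}\}]$ and give $\lambda_{ij},x,y,t$ the degrees
$ns-ni-sj$, $n$, $s$, $-1$; the operator $d$ preserves degrees. When an expression
is said to have coefficients in $R$, the same polynomials serve for all
non-singular curves.

\subsection{Algebraic Fundamental Form}
Put
\[
K=\frac{f(x_2,y_1)}{(x_1-x_2)(y_1-y_2)},\qquad
\Omega(p_1,p_2)=K\,\frac{dx_1}{f_y(p_1)}.
\]
This is the form $\Omega$ of \cite{N1}. As there, consider
\begin{equation}\label{homega}
\homega(p_1,p_2)=d_2\Omega(p_1,p_2)+\sum_{i=1}^g du_i(p_1)\,dr_i(p_2),
\end{equation}
where $dr_i\in R[x,y]\,dx/f_y$ is homogeneous of degree $w_i$.

\begin{prop}\label{form}
{\rm(i)} If $\homega$ is symmetric, it is a fundamental form.

\noindent{\rm(ii)} The $dr_i$ can be chosen so that $\homega$ is symmetric.
\end{prop}

\begin{proof}
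(i) Since $f(x_1,y_1)=f(x_2,y_2)=0$, both $(x_1-x_2)K$ and $(y_1-y_2)K$ are
polynomials. On the diagonal they equal $f_y$ and $-f_x$. Hence, on
$\Xaf\times\Xaf$, the form $\Omega$ is holomorphic off the diagonal, and near the
diagonal it is $dz_1/(z_1-z_2)$ plus a holomorphic form, with $z=x$ or $z=y$.
Along $\{\infty\}\times\Xaf$ we have $K\sim y_1^{n-1}/x_1$, so
$\Omega+dt_1/t_1$ is holomorphic there. Thus $d_2\Omega$ and $\homega$ have exactly
the required singularity on $X\times\Xaf$. By symmetry so has $\homega$ on
$\Xaf\times X$. Finally $\homega-dt_1dt_2/(t_1-t_2)^2$ extends over the point
$(\infty,\infty)$ by Hartogs' theorem.

(ii) Differentiation gives
\[
d_2\Omega(p_1,p_2)-d_1\Omega(p_2,p_1)=\frac{P}{(x_1-x_2)^2}\,du_g(p_1)du_g(p_2)
\]
with a homogeneous skew symmetric $P\in R[x_1,y_1,x_2,y_2]$, which we reduce so
that the exponents of $y_1,y_2$ are less than $n$. The left side is regular on
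$\Xaf\times\Xaf$, whose coordinate ring is free over ${\mathbb C}[x_1,x_2]$ with
basis $y_1^ay_2^b$ $(a,b<n)$. So the remainder of $P$ on division by
$(x_1-x_2)^2$ vanishes for every non-singular curve, and hence identically.
Therefore
\[
\frac{P}{(x_1-x_2)^2}=\sum_{i,j} a_{ij}f_i(p_1)f_j(p_2),\qquad a_{ij}=-a_{ji}\in R.
\]
As $\deg\Omega=0$ and $\deg du_g=1-2g$, the degree of $a_{ij}$ is
$4g-2-w_i^*-w_j^*$. For $i,j>g$ this is negative, so that $a_{ij}=0$. Consequently
\[
\homega=d_2\Omega-\sum_{i<j}a_{ij}f_i(p_1)f_j(p_2)\,du_g(p_1)du_g(p_2)
\]
is of the form (\ref{homega}), and it is symmetric.
\end{proof}

Symmetrizing $d_2\Omega$ is the traditional method \cite{EEL,N1}; for other
constructions and closed formulas see \cite{O2,S,Ey}. From now on $\homega$ is
any symmetric form (\ref{homega}). The only pole of $dr_i$ is $\infty$, so it has
no residue. We put $-2\eta_1=(\int_{\alpha_j}dr_i)$ and
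$-2\eta_2=(\int_{\beta_j}dr_i)$.

\subsection{Expansions at Infinity}
Define power series $H(t)=t^g(1+O(t))$ and $Q(t_1,t_2)$ by
\[
du_g=H(t)^2\,\frac{dt}{t^2},\qquad
\homega=\frac{dt_1dt_2}{(t_1-t_2)^2}+d_1d_2Q,\qquad Q(t,0)=Q(0,t)=0.
\]
We also regard $H$ and $Q$ as functions of points near $\tinfty$, and we extend
the symmetric function $Q$ bilinearly to divisors. Let $\zeta=\exp(2\pi i/n)$.
For $p$ near $\tinfty$ we take $p^{(l)}$ to be the point near $\tinfty$ with
parameter $\zeta^{-l}t(p)$.

\begin{lemma}\label{local}
{\rm(i)} The expansions of $f_i$, $u_i$, $H$, $Q$ have coefficients in $R$ and
are homogeneous of degrees $w_i^*$, $-w_i$, $-g$, $0$.

\noindent{\rm(ii)} $\sum_{l=0}^{n-1}\homega(p_1^{(l)},p_2)=d_1d_2\log(x_1-x_2)$.

\noindent{\rm(iii)} Near $\tinfty$ we have $\sum_{l=0}^{n-1}u(p^{(l)})=0$ and
$\sum_{l=0}^{n-1}Q(p^{(l)},q)=0$.
\end{lemma}

\begin{proof}
(i) The series $h=t^sy$ satisfies
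$h=(1+\sum\lambda_{ij}t^{ns-ni-sj}h^j)^{1/n}$. By iteration it lies in $R[[t]]$ and
has degree $0$. As the leading coefficient of $f_y$ is $n$, the assertion follows
for $f_i$, $u_i$ and $H$. The form $\homega$ has degree $0$ and is a polynomial over
$R$ times $du_g(p_1)du_g(p_2)/(x_1-x_2)^2$. Expanding it for $|t_1|<|t_2|$ gives the
assertion for $Q$.

(ii) For general $p_2$ the difference of the two sides is a holomorphic one form
on the projective $x_1$-line, so it is zero.

(iii) For the same reason $\sum_l du(p^{(l)})=0$. Since
$\sum_l d_1d_2\log(\zeta^{-l}t_1-t_2)=d_1d_2\log(x_1-x_2)$, part (ii) gives
$d_1d_2\sum_lQ(p_1^{(l)},p_2)=0$. Now integrate from $\tinfty$.
\end{proof}

\section{Schur Function}
Give $T_k$ the weight $k$ and put $\exp(\sum_{k\geq1} T_kz^k)=\sum h_k(T)z^k$. The
Schur function of a partition $\mu$ is $S_\mu(T)=\det(h_{\mu_i-i+j}(T))$. We use
the following facts \cite[Chapter I]{Mac}.

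\medskip\noindent
(S1) $S_\mu$ has weight $|\mu|$, and its coefficient of $T_1^{|\mu|}$ is not zero
(it is the reciprocal of the product of the hook lengths).

\medskip\noindent
(S2) Let $T_k=(t_1^k+\dots+t_N^k)/k$. Then $T_1,\dots,T_N$ freely generate the
${\mathbb Q}$-algebra of symmetric polynomials in $t_1,\dots,t_N$. If $\mu$ has at
most $N$ parts, then $S_\mu(T)=\det(t_j^{\mu_i+N-i})/\prod_{i<j}(t_i-t_j)$.

\medskip
From now on $\mu=(w_g,\dots,w_1)-(g-1,\dots,1,0)$, the partition called
$\lambda(n,s)$ in \cite{N1}. Equation (\ref{gaps}) says that
$g-1-w_i^*=\mu_i-i$ for all $i\geq 1$.

\section{Sigma Function}
\subsection{Definition}
Give $u_i$ the weight $w_i$, so that $u^\alpha$ has weight
$|\alpha|=\sum w_i\alpha_i$. The degrees of $u_i$ and $T_k$ are minus their
weights.

\begin{defn}\label{defsigma}
The sigma function is the entire function on ${\mathbb C}^g$ such that

\noindent{\rm(i)} for every period $\ell=2\omega_1m_1+2\omega_2m_2$,
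\[
\sigma(u+\ell)=\chi(\ell)\exp\big({}^t(2\eta_1m_1+2\eta_2m_2)(u+\ell/2)\big)\sigma(u);
\]
{\rm(ii)} its Taylor series is $S_\mu(T)|_{T_{w_i}=u_i}$ plus terms of higher weight.
\end{defn}

\begin{defn}\label{defprime}
The prime function is the analytic continuation to $\tX\times\tX$ of
\begin{equation}\label{klein}
\tE(p_1,p_2)=\frac{x_2-x_1}{\sqrt{f_y(p_1)f_y(p_2)}}
\exp\Big(\frac12\sum_{l=1}^{n-1}\int_{p_1^{(l)}}^{p_2^{(l)}}\!\int_{p_1}^{p_2}\homega\Big).
\end{equation}
Here $p_1,p_2$ lie in a small disc around a general point, the paths lie in the
disc and its conjugates, and the root is $f_y(p)$ at $p_1=p_2=p$. We put
$\tE(\infty,p)=\lim_{q\to\tinfty}t(q)^{1-g}\tE(p,q)$.
\end{defn}

The existence of $\sigma$, of the continuation and of the limit will come out of
the proof.

\subsection{Quotient of the Theta Function by a Determinant}\label{quot}
In this subsection $A$ is arbitrary. For $N\ge g$ define a meromorphic function
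on $\tX^N$ by
\[
\Phi_N(p_1,\dots,p_N)=\frac{\sigma_A(v_1+\dots+v_N)}{\det(f_i(p_j))_{1\le i,j\le N}},
\qquad v_i=u(p_i).
\]
It is skew symmetric. By the \emph{multiplier} of a function we mean the factor
it acquires when $p_1$ goes round a cycle with period $\ell$. The multiplier of
$\Phi_N$ is $J_\ell(v_1+\dots+v_N)$.

\begin{lemma}\label{key}
The divisor of $\Phi_N$ is the pull-back from $X^N$ of
\[
(N+g-1)\sum_i\{p_i=\infty\}-\sum_{i<j}\{p_i=p_j\}.
\]
\end{lemma}

\begin{proof}
At a general point a hypersurface is transversal to one of the coordinate
directions. So, by symmetry, it suffices to regard $\Phi_N$ as a function of
$p_1$ for general $p_2,\dots,p_N$. The determinant then spans
$L((N+g-1)\infty-p_2-\dots-p_N)$. Hence its divisor is
\[
D+p_2+\dots+p_N-(N+g-1)\infty,
\]
where $D$ is effective of degree $g$ and $\dim L(D)=1$. Abel's theorem gives
$u(D)\equiv-v_2-\dots-v_N$. By (T2) the numerator has divisor $D$.
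\end{proof}

For $N>g$, expansion of the determinant along its last column shows that
\begin{equation}\label{down}
\Phi_{N-1}(p_1,\dots,p_{N-1})=\lim_{p_N\to\tinfty}t_N^{-(N+g-1)}\Phi_N(p_1,\dots,p_N).
\end{equation}
We use (\ref{down}) to \emph{define} $\Phi_{g-1},\dots,\Phi_0$. Skew symmetry and
the formula for the multiplier pass to the limit. So does Lemma \ref{key},
because $\{p_i=p_N\}$ restricts to $\{p_i=\infty\}$. In particular $\Phi_0$ is a
non-zero constant, and we choose the constant $c$ in $\sigma_A$ so that
$\Phi_0=1$. Then for every $N$, near $(\tinfty,\dots,\tinfty)$,
\begin{equation}\label{lead}
\Phi_N=\frac{(t_1\cdots t_N)^{N+g-1}}{\prod_{i<j}(t_i-t_j)}\,(1+\cdots),
\end{equation}
where the dots denote a power series without constant term. Now put
\[
\cE(p_1,p_2)=\frac{\Phi_1(p_1)^2\,\Phi_1(p_2)^2}{\Phi_2(p_1,p_2)}
=(t_1-t_2)(t_1t_2)^{g-1}(1+\cdots).
\]
This function is skew symmetric and holomorphic on $\tX\times\tX$, with divisor
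$\{p_1=p_2\}+(g-1)(\{p_1=\infty\}+\{p_2=\infty\})$. Since $\log J_\ell$ is an affine
function, its multiplier is
\begin{equation}\label{mult}
J_\ell(v_1)^2/J_\ell(v_1+v_2)=J_\ell(v_1-v_2).
\end{equation}

\begin{prop}\label{product}
$\Phi_N=\prod_i\Phi_1(p_i)^N\big/\prod_{i<j}\cE(p_i,p_j)$.
\end{prop}

\begin{proof}
Both sides are skew symmetric. They have the same divisor, as
$gN-(g-1)(N-1)=N+g-1$. They have the same multiplier, as
$Nv_1-\sum_{j>1}(v_1-v_j)=\sum_jv_j$. So their quotient is a holomorphic function
on $X^N$, hence a constant, and the constant is $1$ by (\ref{lead}).
\end{proof}

\subsection{Prime Function}
\begin{prop}\label{prime}
There is a unique symmetric matrix $A$ for which
\begin{equation}\label{two}
d_1d_2\log\cE=\homega,\qquad d_1\cE\,|_{p_1=p_2}=du_g.
\end{equation}
For this $A$ the function $\sigma_A$ satisfies Definition \ref{defsigma} {\rm(i)},
and we have $\cE=\tE$ and $\Phi_1(p)=\tE(\infty,p)$.
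\end{prop}

\begin{proof}
By (\ref{mult}) the symmetric form $B_A=d_1d_2\log\cE$ is single valued on
$X\times X$. The divisor of $\cE$ shows that it is a fundamental form. Passing
from the matrix $0$ to $A$ multiplies $\cE$ by
$\exp(\frac12{}^t(v_1-v_2)A(v_1-v_2))$, so
$B_A=B_0-{}^tdu(p_1)A\,du(p_2)$. By Proposition \ref{form} exactly one $A$ gives
$B_A=\homega$. Integrate this equality in $p_2$ over a cycle with period $\ell$.
By (\ref{mult}) and (\ref{homega}) we get
\[
-{}^t\eta_A(\ell)\,du(p_1)=-{}^t(2\eta_1m_1+2\eta_2m_2)\,du(p_1).
\]
Thus (T1) is condition (i) of Definition \ref{defsigma}, and
$A=\eta_1\omega_1^{-1}$.

If $p_1$ and $p_2$ go round the same cycle, $\cE$ is multiplied by
\[
J_\ell(v_2-v_1)J_\ell(v_1-v_2-\ell)=\chi(\ell)^2=1.
\]
So $d_1\cE|_{p_1=p_2}$ is a holomorphic one form on $X$. Its expansion begins with
$t^{2g-2}dt$, and therefore it is $du_g$.

On the disc of Definition \ref{defprime} put $G=\cE/(x_2-x_1)$. This function is
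symmetric and has no zeros. By (\ref{two}) and Lemma \ref{local} (ii),
\[
G(p,p)=\frac1{f_y(p)},\qquad \sum_{l=1}^{n-1}\homega(p_1^{(l)},p_2)=-d_1d_2\log G.
\]
Hence the sum of the integrals in (\ref{klein}) is
$\log\big(G(p_1,p_2)^2f_y(p_1)f_y(p_2)\big)$, which means that $\tE=\cE$. Finally
(\ref{down}) gives $\tE(\infty,p)=\Phi_1(p)$.
\end{proof}

\noindent{\bf Remark.}
In \cite{N1} the prime function is also written as
\[
-E(p_1,p_2)\sqrt{du_g(p_1)}\sqrt{du_g(p_2)}\,
\exp\big(\tfrac12{}^t(v_1-v_2)\eta_1\omega_1^{-1}(v_1-v_2)\big),
\]
with $E$ the prime form. The form $B_0$ has zero $\alpha$-periods, so it is
$d_1d_2\log E$ \cite[Chapter II]{F}. This expression therefore satisfies
(\ref{two}), and the last paragraph of the proof shows that it equals $\tE$. We
shall not use this.

\subsection{Algebraic Expression of Sigma Function}
We write $\sigma$ for the function $\sigma_A$ of Proposition \ref{prime}. Theorem
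\ref{th3} will show that it also satisfies Definition \ref{defsigma} (ii). By
(T1) it is then the only function satisfying that definition. Propositions
\ref{product} and \ref{prime} together give the first formula.

\begin{theorem}\label{th1}
For $N\ge g$,
\[
\sigma\Big(\sum_{i=1}^N\int_{\tinfty}^{p_i}du\Big)=
\frac{\prod_{i=1}^N\tE(\infty,p_i)^N}{\prod_{i<j}\tE(p_i,p_j)}\,
\det\big(f_i(p_j)\big)_{1\le i,j\le N}.
\]
\end{theorem}

For the second formula let $D_N$ be the determinant of $f_1,\dots,f_{nN}$ at the
points
\begin{equation}\label{points}
p_1,\dots,p_N,\ q_1^{(1)},\dots,q_1^{(n-1)},\ \dots,\ q_N^{(1)},\dots,q_N^{(n-1)},
\end{equation}
and put
\begin{align*}
Y(q)&=\prod_{1\le i<j\le n-1}\big(y(q^{(i)})-y(q^{(j)})\big),\qquad
\epsilon(k)=\prod_{1\le i<j\le n-1}(\zeta^{ki}-\zeta^{kj}),\\
F_N&=\frac{D_N}{\prod_{i<j}(x(q_i)-x(q_j))^{n-2}\prod_{k}Y(q_k)},\qquad
\nu=\binom{n-1}{2},\\
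M_N&=\frac{\prod_{i,j}\tE(p_i,q_j)}
{\prod_{i<j}\big(\tE(p_i,p_j)\tE(q_i,q_j)\big)\prod_{i,j}(x(p_i)-x(q_j))}.
\end{align*}

\begin{theorem}\label{th2}
For $N\ge g$,
\[
\sigma\Big(\sum_{i=1}^N\int_{q_i}^{p_i}du\Big)=C_NM_NF_N,\qquad
C_N=(-1)^{\binom N2+N(n+\nu+g(n-1))}\Big(\frac{\epsilon(s)}{\epsilon(1)}\Big)^N.
\]
\end{theorem}

We first write Theorem \ref{th1} in the parameter $t$. Put
$V(z_1,\dots,z_N)=\prod_{i<j}(z_j-z_i)$.

\begin{lemma}\label{atinf}
For points near $\tinfty$ and $P=p_1+\dots+p_N$, $N\geq g$, we have
\begin{gather}
\tE(p_1,p_2)=(t_2^{-1}-t_1^{-1})\,\Phi_1(p_1)\Phi_1(p_2)\,e^{Q(p_1,p_2)},\qquad
\Phi_1(p)=H(p)\,e^{-Q(p,p)/2},\label{Eloc}\\
\sigma(u(P))=\frac{\det(f_i(p_j))\prod_iH(p_i)}{V(t_1^{-1},\dots,t_N^{-1})}\,
e^{-Q(P,P)/2}.\label{star}
\end{gather}
\end{lemma}

\begin{proof}
By (\ref{down}) and (\ref{lead}) the function
$\tE/\big((t_2^{-1}-t_1^{-1})\Phi_1(p_1)\Phi_1(p_2)\big)$ is holomorphic and equals $1$
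on both axes. By the first equation of (\ref{two}) its logarithm is $Q$. The
second equation of (\ref{two}) now reads $\Phi_1(p)^2e^{Q(p,p)}=H(p)^2$. This proves
(\ref{Eloc}), and substitution in Theorem \ref{th1} gives (\ref{star}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The function $F_N$ is symmetric in $q_k^{(1)},\dots,q_k^{(n-1)}$ for each $k$, so it
is meromorphic on $X^{2N}$. Hence we may assume that all points are near
$\tinfty$. Put $a_i=1/t(p_i)$, $b_k=1/t(q_k)$ and $Z=\sum_i(p_i-q_i)$. Below $l$ and
$l'$ run from $1$ to $n-1$.

Apply (\ref{star}) to the $nN$ points (\ref{points}). By Lemma \ref{local} (iii)
their sum can be replaced by $Z$ in both $u$ and $Q$. Together with (\ref{Eloc})
this gives
\begin{align*}
\sigma(u(Z))&=\frac{D_N}{W}\prod_iH(p_i)\prod_{k,l}H(q_k^{(l)})\;e^{-Q(Z,Z)/2},\\
M_N&=\frac{\prod_iH(p_i)H(q_i)}{V(a)V(b)}\prod_{i,k}\frac{b_k-a_i}{a_i^n-b_k^n}\;
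e^{-Q(Z,Z)/2},
\end{align*}
where $W=V(a_1,\dots,a_N,\zeta b_1,\dots,\zeta^{n-1}b_N)$. The identities
\[
\prod_l(\zeta^lb-a)=(-1)^n\frac{a^n-b^n}{b-a},\qquad
\prod_{l,l'}(\zeta^{l'}b'-\zeta^lb)=-(b'-b)(b^n-b'^{\,n})^{n-2},
\]
and $V(\zeta b,\dots,\zeta^{n-1}b)=(-b)^\nu\epsilon(1)$ show that
\[
W=(-1)^{\binom N2+N(n+\nu)}\epsilon(1)^NV(a)V(b)
\prod_{i,k}\frac{a_i^n-b_k^n}{b_k-a_i}\prod_{j<k}(b_j^n-b_k^n)^{n-2}\prod_kb_k^\nu .
\]
The theorem therefore follows from
\[
Y(q)\prod_lH(q^{(l)})=(-1)^{g(n-1)}\epsilon(s)\,b^\nu H(q),\qquad b=1/t(q).
\]
The squares of these two sides have a constant ratio, because
$H(q)^2=nb^{n-1}/f_y(q)$ and $\prod_lf_y(q^{(l)})=\pm f_y(q)Y(q)^2$. Their leading
coefficients agree, because $y(q^{(l)})\sim(\zeta^lb)^s$,
$H(q^{(l)})\sim(\zeta^lb)^{-g}$ and $\prod_l\zeta^l=(-1)^{n-1}$. So they are equal.
\end{proof}

\subsection{The Series Expansion of Sigma Function}
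\begin{theorem}\label{th3}
{\rm(i)} The polynomial $S_\mu(T)$ contains only $T_{w_1},\dots,T_{w_g}$, and
\[
\sigma(u)=S_\mu(T)|_{T_{w_i}=u_i}+\sum_{|\alpha|>|\mu|}a_\alpha u^\alpha .
\]
{\rm(ii)} Each $a_\alpha$ lies in $R$ and is homogeneous of degree $|\alpha|-|\mu|$.

\noindent{\rm(iii)} $\sigma(-u)=(-1)^{|\mu|}\sigma(u)$.
\end{theorem}

\begin{proof}
Take $N\ge\max(2g-1,|\mu|)$ and write (\ref{star}) as
\[
\sigma(u(P))=\frac{\det\big(t_j^{N+g-1}f_i(p_j)\big)}{\prod_{i<j}(t_i-t_j)}\,
\prod_i\frac{H(t_i)}{t_i^{\,g}}\;e^{-Q(P,P)/2}.
\]
Here $t^{N+g-1}f_i=t^{\mu_i+N-i}(1+O(t))$. By Lemma \ref{local} (i) and (S2) the right
side is a series $\Psi\in R[[T_1,\dots,T_N]]$, homogeneous of degree $-|\mu|$, whose
part of lowest weight is $S_\mu(T)$. Likewise $u_i(P)$ is a series
$U_i\in R[[T_1,\dots,T_N]]$, homogeneous of degree $-w_i$, whose part of lowest
weight is $T_{w_i}$. Thus
\[
\sigma(U_1(T),\dots,U_g(T))=\Psi(T)
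\]
in the independent variables $T_1,\dots,T_N$. Taking the parts of lowest weight
gives (i).

Now set $T_k=0$ whenever $k$ is not a gap, and solve the equations $u_i=U_i(T)$
for $T_{w_1},\dots,T_{w_g}$ by iteration on the weight. The solution
$T_{w_i}=u_i+\cdots$ lies in $R[[u]]$ and is homogeneous of degree $-w_i$.
Substituting it in $\Psi$ gives (ii).

A theta function with half-integer characteristic is even or odd, and so is
$\sigma$. By (i) and (S1) the monomial $u_1^{|\mu|}$ occurs in $\sigma$. This gives
(iii).
\end{proof}

\subsection{Example: $g=1$}
Let $(n,s)=(2,3)$ and $N=1$. Then $F_1=x(q)-x(p)$ and
$M_1=\tE(p,q)/(x(p)-x(q))$, and $C_1=-1$. Theorem \ref{th2} becomes Klein's
formula
\[
\sigma\Big(\int_q^pdu\Big)=\tE(p,q).
\]
Both sides begin with $t(p)-t(q)$, which confirms the sign.

The constant printed in the arXiv version of \cite[Theorem 2]{N1} equals $+1$ in
this case. In general it reduces to
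$(-1)^{\binom N2+N(n-1)(g+1)}(\epsilon(s)/\epsilon(1))^N$, which is
$(-1)^{N(\nu+1)}C_N$. Its sign must therefore be reversed when $N$ is odd and
$n\equiv1,2\pmod4$. In all other cases the two constants agree.

\section{Concluding Remarks}
Section \ref{quot} makes no use of the plane equation. It applies whenever
$(2g-2)\infty$ is canonical, with $f_i=t^{-w_i^*}(1+O(t))$ a basis of the functions
that are holomorphic outside $\infty$.

Results on which the earlier proofs rest appear here as consequences. The
transformation rule of the prime function is (\ref{mult}). The Legendre relation
is the equality $\eta_A(\ell)=2\eta_1m_1+2\eta_2m_2$ with $A$ symmetric. The relation
between the sigma and tau functions found in \cite{N2}, evaluated at
$T_k=\sum_it_i^k/k$, is (\ref{star}).

\end{document}
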